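\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sset}{\mathrm{sSet}}
\newcommand{\stinfty}{\omega\mathrm{Gpd}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\spaces}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lf}{\mathcal{L}}
\newcommand{\rf}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rc}{\widetilde{C}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}

\title{A short proof that strictification of $\infty$-groupoids is comonadic}
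\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strictification turns a homotopy type into a strict $\omega$-groupoid. We give a short proof of Strong's theorem that this functor is comonadic on quasicategories, and deduce that every simplicial set is the homotopy limit of the associated cosimplicial resolution. We check the Barr--Beck--Lurie conditions directly. The proof rests on one fact, which we derive from the Hurewicz theorem: if the homology groups of a cosimplicial simply connected space are split, then homology commutes with its totalization. Neither the Bousfield--Kan completion theorem nor a higher Blakers--Massey theorem is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

An algebraic invariant of spaces usually forgets something, and one may ask what extra structure restores it. If the invariant is a left adjoint, there is a canonical candidate: its values are coalgebras over the comonad of the adjunction. The invariant is \emph{comonadic} if these coalgebras have the same homotopy theory as spaces.

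The invariant studied here is strictification. Strict globular $\infty$-groupoids, or \emph{$\omega$-groupoids}, have a simplicial nerve $U$, and strictification is its left adjoint:
\[
\st : \sset \rightleftarrows \stinfty : U .
\]
The $\omega$-groupoid $\st(X)$ retains the fundamental groupoid of $X$, but replaces the higher homotopy groups by the homology of the universal cover. In response to a question of Rezk, \citet{Strong} gave the following two theorems. The first recovers a single space.

\begin{theorem}
Every simplicial set $X$ is weakly equivalent to the homotopy limit of its resolution $(U\circ\st)^{\bullet+1}X$.
\end{theorem}

The second, which is stronger, recovers the whole homotopy theory.

\begin{theorem}
Strictification induces an equivalence from the quasicategory of spaces to the quasicategory of homotopy coherent coalgebras over $\st\circ U$.
\end{theorem}

We prove them below as Theorems \ref{thm:completion} and \ref{thm:main}, with no connectivity or finiteness hypotheses.

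The idea is that split cosimplicial objects are preserved by \emph{every} functor. If $M^\bullet$ is a split cosimplicial abelian group, then each homology group of $K(M^\bullet,k)$ is split, and we need not compute it. We therefore consider the cosimplicial chain complexes that can be assembled from split groups. One lemma (Lemma \ref{lem:key}) shows that principal fibrations do not lead out of this class, and that the error made by exchanging chains with such a fibration is more highly connected than the complex classifying it. Iterating the lemma handles simply connected spaces, and passing to universal covers handles all spaces.

The closest earlier arguments are those of \citet{Strong} and \citet{BH19}. Strong compares the abelian and nonabelian Dold--Kan correspondences in order to apply the completion theorem of \citet[III.5.4]{BK} to universal covers. This gives the first theorem, from which he obtains the second by a categorical criterion. In the generality in which it is quoted, that criterion gives only full faithfulness (see Appendix \ref{app}), so one must also show that every coalgebra comes from a space. For simply connected spaces and integral chains, Blomquist and Harper show this by cubical estimates, using the higher Hurewicz theorem of \citet{Dundas} and the higher dual Blakers--Massey theorem of \citet{Goodwillie}. Our argument gives full faithfulness and essential surjectivity together, and uses none of these tools.

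Several of its ingredients are borrowed. The reduction to universal covers and the proof of conservativity follow Strong. The tower in Section \ref{sec:tower} is the relative homology tower of \citet{DD}; see also \citep{Farjoun}. The filtration in Lemma \ref{lem:key} is the one underlying the Serre spectral sequence, and induction over principal fibrations is a basic technique of \citep{BK}. Theorem \ref{thm:split} belongs to the family of convergence theorems for the homology of a cosimplicial space developed by \citet{Bousfield} and \citet{Shipley}. Our contribution is its elementary proof, by way of the classes in Definition \ref{def:A}, and the resulting direct proof of comonadicity.

\section{Technical background}

We write $\spaces$ for the quasicategory of spaces. Limits, colimits and fibres are taken in the quasicategorical sense, and $\Tot$ is the limit over $\Delta$. Homology has integer coefficients. Simply connected spaces are nonempty and connected, and their homotopy groups need no basepoint.

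\subsection{Crossed complexes and strictification}

A \emph{crossed complex} $G$ consists of a groupoid $G_1$ with object set $G_0$ and, for each $x\in G_0$, a complex of groups
\[
\cdots \to G_3(x) \xrightarrow{\delta_3} G_2(x) \xrightarrow{\delta_2} \Aut_{G_1}(x),
\]
together with an action of $G_1$ satisfying the axioms of \citep[Definition 7.1.9]{BHS}. Its fundamental groupoid is $G_1/\delta_2G_2$, and for $q\ge2$ we write $H_q(G,x)$ for the homology at $G_q(x)$. A \emph{weak equivalence} is a map inducing an equivalence of fundamental groupoids and isomorphisms on all these groups.

For a simplicial set $X$, let $X^{(n)}$ be the $n$-skeleton of its realization. The \emph{fundamental crossed complex} $\Pi X$ has as its groupoid the fundamental groupoid of $X^{(1)}$ on the set of vertices, and has $(\Pi X)_n(x)=\pi_n(X^{(n)},X^{(n-1)},x)$ for $n\geq 2$. The \emph{nerve} of $G$ is given by $(UG)_n=\Hom(\Pi\Delta^n,G)$. We use the following classical facts.

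\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item Crossed complexes, $\omega$-groupoids and simplicial $T$-complexes form equivalent categories, and $U$ corresponds to the underlying simplicial set of a $T$-complex \citep{BrH81,Ashley}.
\item Crossed complexes form a model category with the above weak equivalences and with all objects fibrant \citep{BG}, and $\Pi\dashv U$ is a Quillen adjunction \citep{BrH91}.
\item $UG$ is a Kan complex with vertices $G_0$ and edges $G_1$. Its fundamental groupoid is $G_1/\delta_2G_2$, and there are natural isomorphisms $\pi_q(UG,x)\cong H_q(G,x)$ for $q\ge2$ \citep{BrH91}.
\end{enumerate}
\end{theorem}

In \citep{Strong}, $\st$ is the left adjoint of the forgetful functor on simplicial $T$-complexes. By uniqueness of adjoints we may take $\st=\Pi$. Both $\st$ and $U$ preserve all weak equivalences, and they induce an adjunction
\[
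\lf:\spaces\rightleftarrows\G:\rf
\]
of the localized quasicategories \citep{MazelGee}. By (3), $U$ reflects weak equivalences, so $\rf$ is conservative. Put $T=\rf\lf$, with unit $\eta$. All that we need to know about $T$ is the next lemma, which goes back to \citet{Whitehead}.

\begin{lemma}\label{lem:T}
Let $X$ be a space and let $q\ge2$.
\begin{enumerate}
\item The map $\eta:X\to TX$ is an equivalence on fundamental groupoids.
\item If $Z\to X$ is the universal cover of a component, then $TZ\to TX$ is an isomorphism on $\pi_q$.
\item For simply connected $Z$ there is a natural isomorphism $\pi_q(TZ)\cong H_q(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $X$ by a simplicial set and apply Theorem \ref{thm:classical}(3). The fundamental groupoid of $TX$ is that of $X^{(1)}$ modulo the boundaries of $2$-cells, and $\eta$ sends each edge to its own class. This proves (1).

Since $\pi_2$ of a graph vanishes, the kernel of $\delta_2$ in $\Pi X$ is $\pi_2(X^{(2)})$. So the higher homotopy groups of $TX$ at a given vertex are the homology groups of
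\[
\cdots\to\pi_4(X^{(4)},X^{(3)})\to\pi_3(X^{(3)},X^{(2)})\to\pi_2(X^{(2)})\to0 .
\]
A covering map induces an isomorphism of these complexes, which proves (2). If $X$ is simply connected, so is $X^{(n)}$ for $n\ge2$. The Hurewicz theorem then identifies the complex with the cellular chains in degrees $\ge3$ and the cellular cycles in degree $2$. This proves (3), naturally for pointed maps. That suffices, because the pointed and unpointed homotopy categories of simply connected spaces are equivalent.
\end{proof}

\subsection{Split diagrams}

By a \emph{diagram} we always mean a coaugmented cosimplicial object, that is, a functor $D$ on $\Delta_+$. Its \emph{levels} are the objects $D^s$ for $s\ge-1$, and $D^\bullet$ denotes its restriction to $\Delta$. Functors are applied to diagrams levelwise.

We call $D$ a \emph{limit diagram} if $D^{-1}\to\Tot D^\bullet$ is an equivalence. Equivalently, $D$ is the right Kan extension of $D^\bullet$. In that case, for any diagram $D'$, every map $D'^\bullet\to D^\bullet$ extends uniquely to a map $D'\to D$. Any limit of limit diagrams is a limit diagram.

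Let $\Delta_{-\infty}\supset\Delta_+$ have the same objects, and have as morphisms the monotone maps $\{-\infty\}\cup[s]\to\{-\infty\}\cup[t]$ that fix $-\infty$. The object $[-1]$ is initial in it. A diagram, or a cosimplicial object, is \emph{split} if it extends to $\Delta_{-\infty}$. Constant diagrams are split, and any functor of one or several variables takes split diagrams to split diagrams. Split diagrams are limit diagrams \citep[dual of Lemma 6.1.3.16]{HTT}. In particular, every functor preserves the totalization of a split cosimplicial object.

\begin{theorem}[Barr--Beck--Lurie; {\citep[dual of Theorem 4.7.3.5]{HA}}]\label{thm:BBL}
A left adjoint $F$ between quasicategories is comonadic if and only if it is conservative and, whenever $FX^\bullet$ is split, $\Tot X^\bullet$ exists and is preserved by $F$.
\end{theorem}

\subsection{Chains and convergent towers}

A \emph{complex} is an object of the derived quasicategory of $\Z$, and $\otimes$ is the derived tensor product. A complex is \emph{$n$-connective} if its homology vanishes below degree $n$. We write $CY$ for the chains on a space $Y$, and $\rc Y=\fib(CY\to\Z)$ for the reduced chains. The functor $C$ has a right adjoint $K$, with $\pi_qKD=H_qD$ for $q\ge0$. Thus $K(M[k])$ is the Eilenberg--Mac\,Lane space $K(M,k)$.

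A map of spaces or complexes is \emph{$m$-connected} if it is bijective on $\pi_q$, respectively $H_q$, for $q<m$ and surjective for $q=m$. Both $C$ and $K$ preserve $m$-connected maps. A map of diagrams is $m$-connected if it is so at every level, \emph{including level $-1$}.

A tower of diagrams $\cdots\to D_1\to D_0$ is \emph{convergent} if the connectivity of $D_{i+1}\to D_i$ tends to infinity. By the Milnor sequence, the connectivity of $\lim_jD_j\to D_i$ then tends to infinity. Conversely, compatible maps $D\to D_i$ whose connectivity tends to infinity exhibit $D$ as the limit of a convergent tower. It follows that limits of convergent towers are preserved by $C$, by $K$, by forming fibres, and by tensoring with $M[k]$ for a diagram of abelian groups $M$. In each case the new tower is again convergent.

\section{Split homology commutes with totalization}

This section does not involve $\omega$-groupoids. Its goal is the following theorem.

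\begin{theorem}\label{thm:split}
Let $X^\bullet$ be a cosimplicial space such that each $X^s$ is simply connected and the cosimplicial abelian group $H_q(X^\bullet)$ is split for each $q\ge2$. Then $\Tot X^\bullet$ is simply connected, and
\[
H_q(\Tot X^\bullet)\longrightarrow \lim\nolimits_\Delta H_q(X^\bullet)
\]
is an isomorphism for all $q$.
\end{theorem}

\subsection{Complexes assembled from split groups}

\begin{definition}\label{def:A}
For $n\in\Z$, let $\A_n$ be the smallest class of diagrams of complexes that is closed under equivalence and satisfies the following.
\begin{enumerate}
\item[(a)] It contains $M[k]$ for every split diagram of abelian groups $M$ and every $k\ge n$.
\item[(b)] If $D'\to D\to D''$ is a fibre sequence and it contains $D'$ and $D''$, then it contains $D$.
\item[(c)] It contains the limit of every convergent tower of its members.
\end{enumerate}
A diagram of spaces $Y$ is \emph{good} if all its levels are simply connected and $\rc Y\in\A_2$.
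\end{definition}

We often use (b) in the following form: if two composable maps have their fibres in $\A_n$, then so does their composite.

\begin{lemma}\label{lem:A}\leavevmode
\begin{enumerate}
\item Every $D\in\A_n$ is a limit diagram with $n$-connective levels, and $\A_{n+1}\subset\A_n$.
\item If $D\in\A_n$ and $M$ is a split diagram of abelian groups, then $D\otimes M[k]\in\A_{n+k}$ for all $k\in\Z$. In particular $D[k]\in\A_{n+k}$.
\item Let $D$ be a limit diagram such that $D^s$ is $n$-connective for $s\ge0$ and every $H_q(D^\bullet)$ is split. Then $D\in\A_n$, and $H_q(D^{-1})\to\lim_\Delta H_q(D^\bullet)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The limit diagrams with $n$-connective levels satisfy (a)--(c). The inclusion is immediate from the definition.

(2) Tensoring with $M[k]$ preserves fibre sequences and limits of convergent towers, so we may assume $D=M'[j]$ as in (a). Then $D\otimes M[k]$ is an extension of $\mathrm{Tor}_0(M',M)[j+k]$ by $\mathrm{Tor}_1(M',M)[j+k+1]$, and both Tor diagrams are split.

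(3) Let $M_q$ be a split diagram extending $H_q(D^\bullet)$, and let $P_q$ be the limit diagram extending the truncation $\tau_{\le q}D^\bullet$. Then $P_{n-1}=0$ and $D\simeq\lim_qP_q$. The diagram $M_q[q]$ is split, hence a limit diagram, so there are fibre sequences $M_q[q]\to P_q\to P_{q-1}$. Therefore the tower converges, $D\in\A_n$, and $H_qD\cong M_q$. Finally, $M_q$ is a limit diagram of abelian groups.
\end{proof}

\subsection{Principal fibrations}

Let $Y$ be a space, $D$ a complex, and $f:CY\to D$ a map. Write $Y_f$ for the fibre over $0$ of the adjoint map $Y\to KD$. The composite $CY_f\to CY\to D$ comes with a nullhomotopy, so we may define
\[
\rho_f:CY_f\longrightarrow\fib(f),\qquad E(f)=\fib(\rho_f).
\]
Thus $E(f)$ measures the difference between taking the fibre in spaces and taking it in complexes. These constructions are functorial in the triple $(Y,D,f)$, and so apply to diagrams.

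\begin{lemma}\label{lem:key}
Let $Y$ be good, let $D\in\A_n$ with $n\ge3$, and let $f:CY\to D$ be a map of diagrams. Then $E(f)\in\A_{n+1}$, and $Y_f$ is good.
\end{lemma}

\begin{proof}
For any given $f$, the first conclusion implies the second. Indeed, the fibres of $Y^s_f\to Y^s$ are equivalent to the simply connected space $K(D^s[-1])$, so $Y_f^s$ is simply connected. Moreover the maps
\[
CY_f\to\fib(f)\to CY\to\Z
\]
have fibres $E(f)$, $D[-1]$ and $\rc Y$, all in $\A_2$. Hence $\rc Y_f\in\A_2$.

It now suffices to show that the class of $D\in\A_n$ for which the first conclusion holds, for all good $Y$ and all $f$, satisfies (a)--(c).

\medskip
\noindent(a) \emph{Split groups.} Let $D=M[k]$, with $M$ split and $k\ge n$.

We begin with a one-point base. A point $z$ of $KD^s=K(M^s,k)$ is a map $z:C(*)=\Z\to D^s$, so it has an associated complex $E(z)$. For $z=0$ this is the fibre of
\[
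CK(M^s,k-1)\longrightarrow\Z\oplus M^s[k-1],
\]
whose components are the augmentation and the counit. Since $k-1\ge2$, the Hurewicz theorem shows that this map is a homology isomorphism in degrees $\le k-1$. It also shows that $H_kK(M^s,k-1)$ is a quotient of $\pi_kK(M^s,k-1)=0$. Hence the groups $N_q^s=H_qE(0)$ are given by
\[
N_q=0\quad(q\le k),\qquad N_q=H_qK(M,k-1)\quad(q\ge k+1).
\]
Each diagram $N_q$ is split, being a functor applied to $M$.

The assignment $(s,z)\mapsto H_qE(z)$ is a functor on the quasicategory of elements $\el(KD)$, the left fibration over $\Delta_+$ classified by $KD$. Its values are abelian groups, so it factors through the homotopy category. Each $KD^s$ is simply connected, so $\el(KD)\to\Delta_+$ is an equivalence on homotopy categories, with inverse the zero section. Therefore
\begin{equation}\label{eq:constant}
H_qE(z)\cong N^s_q,\qquad\text{naturally in }(s,z).
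\end{equation}

Now let $f_y:\Z\to D^s$ be the restriction of $f$ to a point $y\in Y^s$. There are maps of triples $(*,D^s,f_y)\to(Y^s,D^s,f)$, natural in $(s,y)\in\el(Y)$. Write $\colim_y$ for left Kan extension along $\el(Y)\to\Delta_+$; at level $s$ it is the colimit over $Y^s$. A space over $Y^s$ is the colimit of its fibres, and $C$ preserves colimits. So $\rho_f$ factors as
\[
CY_f\xrightarrow{\ \colim_y\rho_{f_y}\ }\colim_y\fib(f_y)\longrightarrow\fib(f).
\]
We show that both maps have their fibres in $\A_{k+1}\subset\A_{n+1}$.

The fibre of the first map is $\colim_yE(f_y)$. Colimits preserve connectivity, so this is the limit of the convergent tower $\colim_y\tau_{\le q}E(f_y)$. By \eqref{eq:constant}, the tower vanishes for $q\le k$, and its successive fibres are $CY\otimes N_q[q]$ for $q\ge k+1$. Now $CY\in\A_0$, as it is an extension of $\Z$ by $\rc Y$. By Lemma \ref{lem:A}(2) the successive fibres lie in $\A_{k+1}$, and hence so does the limit.

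The second map is the middle of a map of fibre sequences
\[
\begin{tikzcd}
CY\otimes D[-1]\ar[r]\ar[d]&\colim_y\fib(f_y)\ar[r]\ar[d]&CY\ar[d,equal]\\
D[-1]\ar[r]&\fib(f)\ar[r]&CY
\end{tikzcd}
\]
whose left arrow is induced by the augmentation. Its fibre is therefore $\rc Y\otimes M[k-1]$. This lies in $\A_{k+1}$ by Lemma \ref{lem:A}(2), because $\rc Y\in\A_2$.

\medskip
\noindent(b) \emph{Extensions.} Let $D'\to D\to D''$ be a fibre sequence, and suppose the lemma holds for $D'$ and $D''$. Let $f'':CY\to D''$ be the composite, and put $Y'=Y_{f''}$, which is good. Since $K$ preserves limits, $Y'\simeq Y\times_{KD}KD'$. By adjunction we obtain a square
\[
\begin{tikzcd}
CY'\ar[r,"f'"]\ar[d]&D'\ar[d]\\
CY\ar[r,"f"]&D
\end{tikzcd}
\]
which induces an equivalence $Y'_{f'}\simeq Y_f$. So $\rho_f$ factors as
\[
CY_f\xrightarrow{\rho_{f'}}\fib(f')\longrightarrow\fib(f).
\]
The first map has fibre $E(f')\in\A_{n+1}$. The fibre of the second is the total fibre of the square. That is also the fibre of $CY'\to CY\times_DD'\simeq\fib(f'')$, which is $E(f'')\in\A_{n+1}$. Hence $E(f)\in\A_{n+1}$.

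\medskip
\noindent(c) \emph{Towers.} Let $D$ be the limit of a convergent tower of diagrams $D_i$ for which the lemma holds, and let $f_i:CY\to D_i$ be the composites. The construction $E$ uses only $C$, $K$ and fibres. So $E(f)$ is the limit of the convergent tower $E(f_i)$, and lies in $\A_{n+1}$.
\end{proof}

\subsection{The relative homology tower}\label{sec:tower}

\begin{proof}[Proof of Theorem \ref{thm:split}]
For each $n\ge3$ we construct a good limit diagram of spaces $Y_n$, a diagram $D_n\in\A_n$, a map $u_n:X^\bullet\to Y_n^\bullet$, and a fibre sequence of cosimplicial complexes
\begin{equation}\label{eq:stage}
CX^\bullet\xrightarrow{Cu_n}CY_n^\bullet\longrightarrow D_n^\bullet .
\end{equation}
Start with $Y_3=*$, and let $D_3$ be the limit diagram extending $\rc X^\bullet[1]$. It lies in $\A_3$ by Lemma \ref{lem:A}(3).

Suppose stage $n$ is given. Since $D_n$ is a limit diagram, the second map in \eqref{eq:stage} extends to a map of diagrams $f:CY_n\to D_n$. Put
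\[
Y_{n+1}=(Y_n)_f,\qquad D_{n+1}=E(f).
\]
By Lemma \ref{lem:key}, $Y_{n+1}$ is good and $D_{n+1}\in\A_{n+1}$. Also $Y_{n+1}$ is a limit diagram, because $Y_n$ and $KD_n$ are. The nullhomotopy in \eqref{eq:stage} lifts $u_n$ to a map $u_{n+1}:X^\bullet\to Y_{n+1}^\bullet$, and the composite
\[
CX^\bullet\xrightarrow{Cu_{n+1}}CY_{n+1}^\bullet\xrightarrow{\ \rho_f\ }\fib(f)^\bullet
\]
is the equivalence given by \eqref{eq:stage}. So the cofibre of $Cu_{n+1}$ is equivalent to the fibre of $\rho_f$, which is $D_{n+1}^\bullet$. This completes stage $n+1$.

The map $Y_{n+1}\to Y_n$ is $(n-1)$-connected, since its fibres at each level $s\ge-1$ are equivalent to $K(D_n^s[-1])$. So the tower converges, and $Y=\lim_nY_n$ is a good limit diagram. By \eqref{eq:stage} and the relative Hurewicz theorem, $u_n$ is $(n-1)$-connected at each level $s\ge0$. Hence $X^\bullet\simeq Y^\bullet$, and $\Tot X^\bullet\simeq Y^{-1}$ is simply connected. Finally, $\rc Y$ lies in $\A_2$, so it is a limit diagram extending $\rc X^\bullet$. Lemma \ref{lem:A}(3), applied to $\rc Y$, gives the statement about homology.
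\end{proof}

\section{Strictification satisfies the Barr--Beck--Lurie conditions}

We now apply Theorem \ref{thm:split} to universal covers to obtain the main theorem.

\begin{theorem}\label{thm:main}
The adjunction $\lf:\spaces\rightleftarrows\G:\rf$ induced by $\st\dashv U$ is comonadic. That is, the comparison functor from $\spaces$ to the quasicategory of $\lf\rf$-coalgebras in $\G$ is an equivalence.
\end{theorem}

\subsection{Comonadicity}

\begin{lemma}\label{lem:conservative}
The functor $\lf$ is conservative.
\end{lemma}

\begin{proof}
If $\lf g$ is an equivalence, so is $Tg$. By Lemma \ref{lem:T}, $g$ is then an equivalence on fundamental groupoids and a homology isomorphism on the universal cover of each component. By Whitehead's theorem it is an equivalence.
\end{proof}

\begin{lemma}\label{lem:preserves}
Let $X^\bullet$ be a cosimplicial space with $\lf X^\bullet$ split. Then $\lf$ preserves its totalization.
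\end{lemma}

\begin{proof}
Put $X=\Tot X^\bullet$. Since $\rf$ is conservative and preserves limits, it suffices to show that the canonical map
\[
c:TX\longrightarrow\Tot TX^\bullet
\]
is an equivalence.

Let $B^\bullet=\tau_{\le1}TX^\bullet$ be the levelwise $1$-truncation, and put $B=\Tot B^\bullet$. Fix a point $b\in B$, that is, a map $*\to B^\bullet$. Let $Z^\bullet$ and $F^\bullet$ be the fibres over $b$ of $X^\bullet\to B^\bullet$ and $TX^\bullet\to B^\bullet$. By Lemma \ref{lem:T}(1), $Z^s$ and $F^s$ are the universal covers of corresponding components of $X^s$ and $TX^s$.

A splitting of $\lf X^\bullet$ extends the map $TX^\bullet\to B^\bullet$ to $\Delta_{-\infty}$. The extension of $B^\bullet$ has value $B$ at the initial object $[-1]$, so $b:*\to B^\bullet$ extends too. Taking the fibre shows that $F^\bullet$ is split.

The map $\eta:Z^\bullet\to TZ^\bullet$ is an equivalence on $1$-truncations, so the homotopy from $Z^\bullet\to B^\bullet$ to the constant map at $b$ extends over $TZ^\bullet$. This lifts $TZ^\bullet\to TX^\bullet$ to a map $TZ^\bullet\to F^\bullet$, which is an equivalence by Lemma \ref{lem:T}(1) and (2). Thus $TZ^\bullet$ is split, and so is $H_q(Z^\bullet)\cong\pi_q(TZ^\bullet)$ for $q\ge2$.

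By Theorem \ref{thm:split}, the space $Z=\Tot Z^\bullet$ is simply connected. So is $\Tot TZ^\bullet$, as it is a retract of $TZ^0$. For $q\ge2$ the same theorem and the splitting give
\[
\pi_q(TZ)\cong H_q(Z)\cong\lim\nolimits_\Delta H_q(Z^\bullet)\cong\lim\nolimits_\Delta\pi_q(TZ^\bullet)\cong\pi_q(\Tot TZ^\bullet).
\]
By naturality this isomorphism is induced by the top arrow of the square
\[
\begin{tikzcd}
TZ\ar[r]\ar[d]&\Tot TZ^\bullet\simeq\Tot F^\bullet\ar[d]\\
TX\ar[r,"c"]&\Tot TX^\bullet ,
\end{tikzcd}
\]
so that arrow is an equivalence.

Now let $b$ vary. The fibres of $X\to B$ and of $\Tot TX^\bullet\to B$ are the spaces $Z$ and $\Tot F^\bullet$, all of which are simply connected. So both maps are equivalences on fundamental groupoids, and their fibres are the universal covers of the components of their sources. By Lemma \ref{lem:T}(1), $c$ is then an equivalence on fundamental groupoids. Both vertical arrows in the square are isomorphisms on $\pi_q$ for $q\ge2$, the left one by Lemma \ref{lem:T}(2). Every component of $TX$ is reached for some $b$, so $c$ is an equivalence.
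\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quasicategory $\spaces$ has all totalizations. Apply Theorem \ref{thm:BBL}, using Lemmas \ref{lem:conservative} and \ref{lem:preserves}.
\end{proof}

\subsection{Consequences}

\begin{theorem}\label{thm:completion}
For every simplicial set $X$, the natural map
\[
X\longrightarrow\holim_\Delta\,(U\circ\st)^{\bullet+1}X
\]
is a weak equivalence.
\end{theorem}

\begin{proof}
Put $X^\bullet=(U\circ\st)^{\bullet+1}X$. Its terms are Kan complexes, so its homotopy limit represents $\Tot X^\bullet$. The counit splits the diagram $\st X\to\st X^\bullet$, so the composite
\[
\lf X\to\lf\Tot X^\bullet\to\Tot\lf X^\bullet
\]
is an equivalence. The second map is an equivalence by Lemma \ref{lem:preserves}. Hence so is the first, and Lemma \ref{lem:conservative} finishes the proof.
\end{proof}

Theorem \ref{thm:split} also gives quasicategorical forms of the comonadicity theorems of \citet{BH19,BH22}, though not their quantitative estimates.

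\begin{corollary}\label{cor:BH}
The following functors on pointed simply connected spaces are comonadic: $\rc$, with values in $2$-connective complexes; $\Sigma^\infty$, with values in $1$-connected spectra; and $\Sigma^r$ for $r\ge1$, with values in $(r+1)$-connected pointed spaces.
\end{corollary}

\begin{proof}
Each of these functors $F$ is a left adjoint and preserves reduced homology up to a shift. Homology detects equivalences in both source and target, so $F$ is conservative. If $FX^\bullet$ is split, so is each $H_q(X^\bullet)$. By Theorem \ref{thm:split}, $\Tot X^\bullet$ is simply connected and $F\Tot X^\bullet\to\Tot FX^\bullet$ is a homology isomorphism, hence an equivalence. Apply Theorem \ref{thm:BBL}.
\end{proof}

\section{Future Work}

\begin{itemize}
\item \citet{Strong25} constructs a strictification functor for $(\infty,1)$-categories and proves that it is conservative. Its comonadicity would follow from an analogue of Lemma \ref{lem:preserves}.
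\item Lemma \ref{lem:key} gains a degree of connectivity because $\rc Y$ is $2$-connective. It would be interesting to find a replacement for this step that extends Corollary \ref{cor:BH} to nilpotent spaces and a suitable class of coalgebras.
\end{itemize}

\appendix
\section{Completeness and comonadicity}\label{app}

We explain why Lemma \ref{lem:preserves} is proved for all $\lf$-split objects, and not only for canonical resolutions. The criterion quoted in \citep[Section 6]{Strong} says that a conservative left adjoint $L$, with right adjoint $R$, is comonadic once every map $X\to\Tot(RL)^{\bullet+1}X$ is an equivalence. This condition makes the comparison functor fully faithful, but it need not make it essentially surjective.

For an example, consider the forgetful functor from torsion-free abelian groups to sets. It is conservative and has a left adjoint. Every torsion-free group is the colimit of its canonical simplicial resolution by free abelian groups, since this holds among all abelian groups. Yet the algebras for the induced monad are all abelian groups. Passing to opposite categories gives a left adjoint that satisfies the criterion and is not comonadic.

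Thus Theorem \ref{thm:main} is not a formal consequence of Theorem \ref{thm:completion} and conservativity. The proof given above checks the full hypothesis of Theorem \ref{thm:BBL}, and so establishes the theorem as stated in \citep{Strong}.

\begin{thebibliography}{99}

\bibitem[Ashley(1988)]{Ashley}
N.~Ashley. Simplicial $T$-complexes and crossed complexes: a non-abelian version of a theorem of Dold and Kan. \emph{Dissertationes Math.} 265, 1988.

\bibitem[Blomquist and Harper(2019)]{BH19}
J.~R. Blomquist and J.~E. Harper. Integral chains and Bousfield--Kan completion. \emph{Homology Homotopy Appl.} 21, 2019. arXiv:1611.04157.

\bibitem[Blomquist and Harper(2022)]{BH22}
J.~R. Blomquist and J.~E. Harper. Higher stabilization and higher Freudenthal suspension. \emph{Trans. Amer. Math. Soc.} 375:8193--8240, 2022.

\bibitem[Bousfield(1987)]{Bousfield}
A.~K. Bousfield. On the homology spectral sequence of a cosimplicial space. \emph{Amer. J. Math.} 109:361--394, 1987.

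\bibitem[Bousfield and Kan(1972)]{BK}
A.~K. Bousfield and D.~M. Kan. \emph{Homotopy Limits, Completions and Localizations}. Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Brown and Golasi\'nski(1989)]{BG}
R.~Brown and M.~Golasi\'nski. A model structure for the homotopy theory of crossed complexes. \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 30:61--82, 1989.

\bibitem[Brown and Higgins(1981)]{BrH81}
R.~Brown and P.~J. Higgins. The equivalence of $\infty$-groupoids and crossed complexes. \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 22:371--386, 1981.

\bibitem[Brown and Higgins(1991)]{BrH91}
R.~Brown and P.~J. Higgins. The classifying space of a crossed complex. \emph{Math. Proc. Cambridge Philos. Soc.} 110:95--120, 1991.

\bibitem[Brown et~al.(2011)]{BHS}
R.~Brown, P.~J. Higgins and R.~Sivera. \emph{Nonabelian Algebraic Topology}. EMS Tracts in Math. 15, 2011.

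\bibitem[Dror and Dwyer(1977)]{DD}
E.~Dror and W.~G. Dwyer. A long homology localization tower. \emph{Comment. Math. Helv.} 52:185--210, 1977.

\bibitem[Dror~Farjoun(2000)]{Farjoun}
E.~Dror Farjoun. Two completion towers for generalized homology. In \emph{Une d\'egustation topologique}, Contemp. Math. 265, Amer. Math. Soc., 2000.

\bibitem[Dundas(1997)]{Dundas}
B.~I. Dundas. Relative $K$-theory and topological cyclic homology. \emph{Acta Math.} 179:223--242, 1997.

\bibitem[Goodwillie(1992)]{Goodwillie}
T.~G. Goodwillie. Calculus II: analytic functors. \emph{$K$-Theory} 5:295--332, 1992.

\bibitem[Lurie(2009)]{HTT}
J.~Lurie. \emph{Higher Topos Theory}. Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lurie(2017)]{HA}
J.~Lurie. \emph{Higher Algebra}. Version of September 2017.

\bibitem[Mazel-Gee(2016)]{MazelGee}
A.~Mazel-Gee. Quillen adjunctions induce adjunctions of quasicategories. \emph{New York J. Math.} 22:57--93, 2016.

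\bibitem[Shipley(1996)]{Shipley}
B.~E. Shipley. Convergence of the homology spectral sequence of a cosimplicial space. \emph{Amer. J. Math.} 118:179--207, 1996.

\bibitem[Strong(2024)]{Strong}
K.~Strong. Strictification of $\infty$-groupoids is comonadic. arXiv:2405.04780, 2024.

\bibitem[Strong(2025)]{Strong25}
K.~Strong. An enriched approach to the strictification of $(\infty,1)$-categories. arXiv:2510.04254, 2025.

\bibitem[Whitehead(1949)]{Whitehead}
J.~H.~C. Whitehead. Combinatorial homotopy II. \emph{Bull. Amer. Math. Soc.} 55:453--496, 1949.

\end{thebibliography}

\end{document}
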